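\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathsf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\newcommand{\bh}{\mathbf h}
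\newcommand{\bd}{\mathbf d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nL}[1]{\lVert#1\rVert_\Lambda}
\newcommand{\ipL}[2]{\langle#1,#2\rangle_\Lambda}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[The threshold for Newton cycles]{The exact threshold for cycles in the generalized Newton method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cycles of the generalized Newton method for the absolute value equation $\bz=\bb+S|\bz|$. The method was known to converge from every starting point when $\norm S_2<1/3$, and to cycle for some matrices of norm slightly above $1/2$. We prove that the exact threshold is $\pi/(4+\sqrt{16-\pi^2})\approx0.4851$, and we find the least norm that permits a cycle of each given length. It follows that the primal-dual active set method solves every strictly convex quadratic program over the nonnegative orthant whose condition number is at most $(4+\pi)/(4-\pi)\approx8.32$, and that this constant is optimal. Below the threshold, the number of steps is at most linear in the dimension. We also obtain a dimension-free rate of convergence, which holds in $L^2$ and for every convex $1$-Lipschitz nonlinearity.
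\end{abstract}

\maketitle

\section*{Declarations}

\textbf{Use of generative AI.} An AI system found the proofs and wrote this text.

\medskip\textbf{Data availability.} No argument below depends on data or on machine computation.

\section{Introduction}\label{sec:intro}

The subject of this paper is the \emph{absolute value equation} in $N\ge1$ unknowns,
\begin{equation}\label{eq:ave}\tag{AVE}
\bz=\bb+S|\bz|,
\end{equation}
where $\bb\in\R^N$ and $S\in\R^{N\times N}$ are given and $|\bz|$ is taken entrywise. The frequently used form $A\bz-|\bz|=\mathbf c$ corresponds to $S=A^{-1}$. We write $\norm\cdot_p$ for the $\ell^p$ norm and for the operator norm that it induces. If $\norm S_p<1$, the contraction principle gives a unique solution $\bz^*$.

The \emph{generalized}, or \emph{semismooth}, \emph{Newton method} freezes the signs of the current iterate and solves the resulting linear system:
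\begin{equation}\label{eq:newton}
\bz^{k+1}=\bb+S\Sigma_k\bz^{k+1},\qquad\text{where}\quad\Sigma_k\bz^k=|\bz^k|.
\end{equation}
Here $\Sigma_k$ is a diagonal matrix with entries in $[-1,1]$. It is determined by $\bz^k$ except at zero coordinates. The usual conventions allow only finitely many $\Sigma_k$, so the method can fail only by running into a cycle. Our question is how small $\norm S_2$ must be to rule this out.

Mangasarian \cite{Man} proved global convergence for $\norm S_2<1/4$. Griewank, Bernt, Radons and Streubel \cite{GBRS} proved it when $\norm S_p<1/3$ for some $p$, see also \cite{BFP,Guo}. They also showed that the method can cycle when $S$ is $1/2+2^{-N}$ times a cyclic permutation matrix, $N\ge3$. For the spectral radius of the entrywise absolute value of $S$ these examples settle the matter, since $\rho(|S|)<1/2$ implies convergence \cite{GBRS,RR}. They do not settle it for the Euclidean norm, because $\rho(|S|)$ can be as large as $\sqrt N\norm S_2$. The question of weakening Mangasarian's hypothesis is discussed in the survey \cite{survey}. To our knowledge, the optimal constant was only known to lie in $[1/3,1/2]$. We show that it is
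\begin{equation}\label{eq:sstar}
s_*=\frac{\pi}{4+\sqrt{16-\pi^2}}=0.48511\ldots
\end{equation}

It is convenient to treat all conventions at zero together by means of a graph.

\begin{definition}\label{def:graph}
The \emph{Newton graph} of \eqref{eq:ave} has vertex set $\R^N$.
\begin{enumerate}[label={\bf(\alph*)}]
\item The edge $\bz\to\bz'$ is present when $\bz'=\bb+S\Sigma\bz'$ for some diagonal $\Sigma$ with entries in $[-1,1]$ and $\Sigma\bz=|\bz|$.
\item A \emph{cycle} of length $m\ge2$ is a closed path $\bz^0\to\dots\to\bz^{m-1}\to\bz^0$ through $m$ distinct vertices. It is \emph{strict} if none of these vertices has a zero coordinate.
\end{enumerate}
\end{definition}

When $\norm S_p<1$, a strict cycle is followed under every convention, it is reached from an open orthant of starting points, and it survives small perturbations of $S$ and $\bb$. We can now state the main result.

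\begin{theorem}\label{thm:main}
The constant $s_*$ has the following properties.
\begin{enumerate}[label={\bf(\alph*)}]
\item If $\norm S_p\le s_*$ for some $p\in[1,\infty]$, then the Newton graph has no cycle for any $\bb$. Every sequence \eqref{eq:newton} in which the $\Sigma_k$ have entries in $\{-1,0,1\}$ reaches $\bz^*$ in finitely many steps.
\item For every $s>s_*$ there are $N$, $\bb$, and an invertible symmetric matrix $S$ with $\norm S_2<s$, for which the Newton graph has a strict cycle.
\item If $\norm S_2\le s<s_*$, then every sequence \eqref{eq:newton} reaches $\bz^*$ in at most $C(s)N$ steps, where $C(s)$ depends only on $s$.
\end{enumerate}
\end{theorem}

The same iteration is a standard solver for the \emph{linear complementarity problem}
\begin{equation}\label{eq:lcp}\tag{LCP}
\by=M\bx+\bq,\qquad\bx\ge\mathbf0,\quad\by\ge\mathbf0,\quad\bx^\T\by=0.
\end{equation}
For symmetric positive definite $M$, this is the problem of minimizing $\frac12\bx^\T M\bx+\bq^\T\bx$ over $\bx\ge\mathbf0$. Given an index set $I$, one solves $\by=M\bx+\bq$ with $y_i=0$ for $i\in I$ and $x_i=0$ for $i\notin I$. One then replaces $I$ by a set $J$ with
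\begin{equation}\label{eq:update}
\{i:x_i>y_i\}\subseteq J\subseteq\{i:x_i\ge y_i\}.
\end{equation}
This is the \emph{primal-dual active set method} \cite{BIK,HIK}, also called the Newton-min algorithm. It converges for M-matrices \cite{HIK} and under several conditions of diagonal dominance type \cite{KR,IK}, but it can cycle on uniquely solvable problems \cite{BG}. For symmetric $M$ without further structure, Barrios, Bello Cruz, Ferreira and N\'emeth \cite{BBFN} proved convergence when $\norm{\Id-M}_2<1/2$. After rescaling, this covers spectral condition numbers $\kappa(M)<3$. The bound $1/3$ for \eqref{eq:ave} covers $\kappa(M)<4$. The optimal constants are as follows.

\begin{theorem}\label{thm:lcp}
If $\norm{\Id-tM}_2\le\pi/4$ for some $t>0$, then the primal-dual active set method solves \eqref{eq:lcp} in finitely many steps, for every $\bq$ and every initial set. In particular, it does so if $M$ is symmetric positive definite and
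\[
\kappa(M)\le\frac{4+\pi}{4-\pi}=8.3195\ldots
\]
Neither constant can be increased.
\end{theorem}

Our approach comes from the work of Bortolan, Kalita, Langa and Moura \cite{BKLM} on cycles between equilibria of Lotka--Volterra systems. The iterates of the active set method are equilibria, possibly with negative entries, of the system with interaction matrix $-M$ and growth vector $-\bq$. Rule \eqref{eq:update} admits the species with positive invasion rate and removes those with negative abundance. In \cite[Section~4]{BKLM} a hypothetical cycle is viewed as a closed polygon. The sign conditions for entering and leaving species force its signed area to be large compared with its energy, while the discrete Wirtinger inequality \cite{FTT} bounds the area by the energy. The outcome is a lower bound on an operator norm that depends only on the length of the cycle.

The edges of the Newton graph obey different sign conditions, and we change that argument in two ways. We apply it to the positive and negative parts of each single coordinate along the cycle. We also measure energy by the square root of the Laplacian of the cycle, in place of the Laplacian itself. With these changes every estimate is attained by one and the same sequence, which gives the exact constant. Quadratic forms in time with nonpositive off-diagonal coefficients, such as ours, are classical in absolute stability theory \cite{WB,ZF} and were applied to first-order optimization methods in \cite{LRP}.

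In Section~\ref{sec:acyclic} we bound the norm of $S$ along a cycle and prove Theorem~\ref{thm:main}(a). In Section~\ref{sec:cycles} we construct extremal cycles and prove Theorems~\ref{thm:main}(b) and~\ref{thm:lcp}. Section~\ref{sec:rate} gives the rate of convergence, Theorem~\ref{thm:main}(c), and an application to optimal control. Two standard computations are deferred to Appendix~\ref{sec:app}.

\section{Acyclicity under a norm bound}\label{sec:acyclic}

For $m\ge2$ put
\begin{equation}\label{eq:constants}
\tau_m=\frac m2\tan\frac\pi{2m},\qquad\gamma_m=\sqrt{1-\tau_m^2},\qquad s_m=\sqrt{\frac{1-\gamma_m}{1+\gamma_m}}=\frac{\tau_m}{1+\gamma_m}.
\end{equation}
Since $(\tan t)/t$ increases on $(0,\pi/2)$, the numbers $\tau_m$ decrease strictly from $\tau_2=1$ to $\pi/4$. Hence the numbers $s_m$ decrease strictly from $s_2=1$ to $s_*$.

Plain letters $f=(f_k)_{k\in\Z_m}$ denote real $m$-periodic sequences, and $f^\pm=\max(\pm f,0)$. The Fourier coefficients of $f$ are $\hat f_j=\sum_kf_ke^{-2\pi\ii jk/m}$, $0\le j<m$. The difference operator $(Df)_k=f_k-f_{k-1}$ multiplies $\hat f_j$ by $1-e^{-2\pi\ii j/m}$, a number of modulus $\mu_j=2\sin(\pi j/m)$. We set
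\[
\Lambda=(D^\T D)^{1/2},\qquad\ipL fg=f^\T\Lambda g,\qquad\nL f^2=\ipL ff=\frac1m\sum_{j=0}^{m-1}\mu_j|\hat f_j|^2.
\]
The seminorm $\nL\cdot$ vanishes exactly on the constant sequences. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:area}
|g^\T Dh|\le\frac1m\sum_j\mu_j|\hat g_j||\hat h_j|\le\nL g\nL h.
\end{equation}
The antisymmetric part of $g^\T Dh$ is the signed area of the polygon with vertices $(g_k,h_k)$, and \eqref{eq:area} takes the place of the isoperimetric inequality \cite[Lemma~4.3]{BKLM}. The only other facts that we need about $\Lambda$ are
\begin{equation}\label{eq:entries}
\Lambda_{kk}=\frac1{\tau_m}\qquad\text{and}\qquad\Lambda_{kl}<0\quad\text{for }k\ne l.
\end{equation}
They are checked in Lemma~\ref{lem:entries}. Our first step is a bound on the angle between two sequences whose supports are suitably separated.

\begin{lemma}\label{lem:angle}
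Let $f,g$ be $m$-periodic sequences with $g\ge0$. Assume that $f_k=f_{k-1}=g_{k-1}=0$ whenever $g_k>0$. Then
\[
|\ipL fg|\le\gamma_m\nL f\nL g.
\]
\end{lemma}

\begin{proof}
We may assume $\nL f>0$ and $\nL g>0$, since otherwise both sides vanish. By the hypothesis, $g^\T Df=0$ and $g^\T Dg=\sum_kg_k^2$. Since $g\ge0$, \eqref{eq:entries} gives $\tau_m\nL g^2\le\sum_kg_k^2$. Therefore, for every $t\in\R$, \eqref{eq:area} yields
\[
\tau_m\nL g^2\le\sum_kg_k^2=g^\T D(g+tf)\le\nL g\nL{g+tf}.
\]
We divide by $\nL g$, square, and minimize over $t$. The result is
\[
\tau_m^2\nL g^2\le\nL g^2-\frac{\ipL fg^2}{\nL f^2},
\]
which is the assertion.
\end{proof}

We apply the lemma to the values that one coordinate takes along a cycle. The matrix $S$ plays no part in this step.

\begin{proposition}\label{prop:scalar}
Let $z$ and $\sigma$ be $m$-periodic sequences with $\sigma_k\in\{-1,1\}$ and $\sigma_kz_k\ge0$ for all $k$. Put $u_k=\sigma_{k-1}z_k$. Then
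\begin{equation}\label{eq:scalar}
s_m\nL u\le\nL z.
\end{equation}
\end{proposition}

\begin{proof}
Let $x=(u+z)/2$ and $y=(u-z)/2$. Thus $(x_k,y_k)=(z_k,0)$ if $\sigma_{k-1}=1$, and $(x_k,y_k)=(0,-z_k)$ if $\sigma_{k-1}=-1$. In particular, $x$ and $y$ have disjoint supports.

If $y_k\ne0$, then $\sigma_{k-1}=-1$, so $z_{k-1}\le0$, and hence $x_{k-1}\le0\le y_{k-1}$. It follows that the pair $(f,g)=(x^+,y^-)$ satisfies the hypothesis of Lemma~\ref{lem:angle}. Likewise, $x_k\ne0$ implies $y_{k-1}\le0\le x_{k-1}$, so the pair $(f,g)=(y^+,x^-)$ satisfies it too.

By \eqref{eq:entries}, two nonnegative sequences with disjoint supports have a nonpositive $\Lambda$-product. Consequently $\ipL{x^+}{y^+}\le0$, $\ipL{x^-}{y^-}\le0$, and
\[
\nL{x^+}^2+\nL{x^-}^2\le\nL x^2,\qquad\nL{y^+}^2+\nL{y^-}^2\le\nL y^2.
\]
Combining these facts with Lemma~\ref{lem:angle} and the Cauchy--Schwarz inequality in $\R^2$, we get
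\begin{align*}
\ipL xy&\le-\ipL{x^+}{y^-}-\ipL{x^-}{y^+}\\
&\le\gamma_m\bigl(\nL{x^+}\nL{y^-}+\nL{x^-}\nL{y^+}\bigr)\le\gamma_m\nL x\nL y.
\end{align*}
With $E=\nL x^2+\nL y^2$ we thus have $2\ipL xy\le\gamma_mE$. Since $u=x+y$ and $z=x-y$,
\[
\nL u^2\le(1+\gamma_m)E\qquad\text{and}\qquad\nL z^2\ge(1-\gamma_m)E.
\]
This proves \eqref{eq:scalar}.
\end{proof}

By averaging, the estimate passes from the absolute value to any convex $1$-Lipschitz function. This also covers intermediate slopes at zero.

\begin{corollary}\label{cor:convex}
Let $\varphi\colon\R\to\R$ be convex and $1$-Lipschitz, and let $z,\sigma$ be $m$-periodic sequences with $\sigma_k\in\partial\varphi(z_k)$. Then \eqref{eq:scalar} holds for
\[
u_k=\varphi(z_{k-1})+\sigma_{k-1}(z_k-z_{k-1}).
\]
In particular, it holds for $u_k=\sigma_{k-1}z_k$ whenever $\sigma_k\in[-1,1]$ and $\sigma_kz_k=|z_k|$ for all $k$.
\end{corollary}

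\begin{proof}
Let $K=[\min_kz_k,\max_kz_k]$ and $\psi(t)=\max_{\xi\in K}(t\xi-\varphi(\xi))$, and let $\zeta(t)$ be the smallest maximizer. The function $\psi$ is convex and Lipschitz, and every maximizer is a subgradient of $\psi$ at $t$. Hence $\psi'=\zeta$ almost everywhere. Since $z_k$ is a maximizer for $t=\sigma_k$, we have $u_k=\sigma_{k-1}z_k-\psi(\sigma_{k-1})$, and monotonicity of $\partial\psi$ gives
\[
(\sigma_k-t)(z_k-\zeta(t))\ge0.
\]
For $t$ different from all $\sigma_k$, Proposition~\ref{prop:scalar} therefore applies to the sequence $z-\zeta(t)\one$ with the signs $\sgn(\sigma_k-t)$. It shows that $u_k(t)=\sgn(\sigma_{k-1}-t)(z_k-\zeta(t))$ satisfies $s_m\nL{u(t)}\le\nL z$. As $\sigma_{k-1}\in[-1,1]$,
\[
\frac12\int_{-1}^1u_k(t)\,dt=\sigma_{k-1}z_k-\psi(\sigma_{k-1})+\frac{\psi(1)+\psi(-1)}2.
\]
So $u$ differs from the average of the sequences $u(t)$ by a constant, and the triangle inequality gives \eqref{eq:scalar}. The last statement is the case $\varphi=|\cdot|$.
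\end{proof}

It remains to combine the coordinates. For $p\ne2$ we do so by the Gaussian averaging argument of Marcinkiewicz and Zygmund.

\begin{theorem}\label{thm:cycle}
If, for some $\bb$, the Newton graph has a cycle of length $m$, then
\[
\norm S_p\ge s_m\qquad\text{for every }p\in[1,\infty].
\]
\end{theorem}

\begin{proof}
Let $\bz^k$, $k\in\Z_m$, be the vertices, and let $\Sigma_k$ belong to the edge $\bz^k\to\bz^{k+1}$. Form the $N\times m$ matrices $Z$ and $U$ with columns $\bz^k$ and $\Sigma_{k-1}\bz^k$. Then $Z=\bb\one^\T+SU$. Since $\Lambda^{1/2}\one=0$,
\begin{equation}\label{eq:ZU}
Z\Lambda^{1/2}=SU\Lambda^{1/2}.
\end{equation}
Let $\alpha_i$ and $\beta_i$ be the $\Lambda$-seminorms of the $i$-th rows of $Z$ and $U$. Corollary~\ref{cor:convex} gives $s_m\beta_i\le\alpha_i$ for each $i$. Also $\boldsymbol\alpha\ne\mathbf0$, because the vertices are distinct.

Let $p<\infty$ and let $\xi$ be a standard Gaussian vector in $\R^m$. The $i$-th entries of $Z\Lambda^{1/2}\xi$ and $U\Lambda^{1/2}\xi$ are centered Gaussian variables with standard deviations $\alpha_i$ and $\beta_i$. By \eqref{eq:ZU}, $\norm{Z\Lambda^{1/2}\xi}_p^p\le\norm S_p^p\norm{U\Lambda^{1/2}\xi}_p^p$. We take expectations and cancel the $p$-th absolute moment of the standard Gaussian distribution to obtain
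\[
\norm{\boldsymbol\alpha}_p\le\norm S_p\norm{\boldsymbol\beta}_p\le\frac{\norm S_p}{s_m}\norm{\boldsymbol\alpha}_p.
\]
For $p=\infty$ the same inequalities hold, because \eqref{eq:ZU} implies $\alpha_i\le\sum_j|S_{ij}|\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $s_m>s_*$ for all $m$, Theorem~\ref{thm:cycle} excludes cycles. Each matrix $\Id-S\Sigma_k$ is invertible, because $\norm{S\Sigma_k}_p<1$. If the $\Sigma_k$ have entries in $\{-1,0,1\}$, then the iterates $\bz^k$, $k\ge1$, take at most $3^N$ values, so some value is repeated. Choose a repetition $\bz^{k+m}=\bz^k$ with $m\ge1$ minimal. If $m\ge2$, it is a cycle. Hence $\bz^{k+1}=\bz^k$, and \eqref{eq:newton} gives $\bz^k=\bz^*$. All later iterates equal $\bz^*$, since $\bz^*$ solves the linear system that defines the next step.
\end{proof}

\section{Extremal cycles and the active set method}\label{sec:cycles}

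\subsection{The bound is attained for every length}

We first find a sequence that gives equality in \eqref{eq:scalar}, and then choose a circulant matrix for which its shifts form a cycle. Cyclic symmetry also underlies the examples in \cite{GBRS,BG} and the cycles of the heavy-ball method in \cite{GTD}.

\begin{proposition}\label{prop:sharp}
Let $m\ge3$ and $s>s_m$. Each of the following occurs for a suitable $\bb$:
\begin{enumerate}[label={\bf(\roman*)}]
\item a cycle of length $m$, with $N=m$ and $\norm S_2=s_m$;
\item a strict cycle of length $m$, with $N=m$ and $\norm S_2<s$;
\item a strict cycle of length $m$, with $N=2m$, $S=S^\T$ and $\norm S_2<s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\tau=\tau_m<1$ and $\gamma=\gamma_m>0$, and let
\[
F_k=\frac12+\frac\tau m\cot\frac{(2k+1)\pi}{2m},\qquad k\in\Z_m.
\]
By \eqref{eq:constants}, $1=F_0>F_1>\dots>F_{m-1}=0$. Identity \eqref{eq:geom} with $r=2k+1$ gives
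\[
F_k=\frac12+\frac1m\sum_{j=1}^{m-1}\bigl(-\ii\tau e^{\ii\pi j/m}\bigr)e^{2\pi\ii jk/m},
\]
so $|\hat F_j|=\tau$ for all $j\ne0$. For $\varepsilon\ge0$ define
\[
z=(\gamma,F_1,\dots,F_{m-2},-\varepsilon),\qquad u=(-\gamma,F_1,\dots,F_{m-2},-\varepsilon),\qquad\sigma=(1,\dots,1,-1).
\]
Then $\sigma_kz_k=|z_k|$ and $u_k=\sigma_{k-1}z_k$ for all $k\in\Z_m$.

For $\varepsilon=0$ we have $\hat z_j=\hat F_j-(1-\gamma)$ and $\hat u_j=\hat F_j-(1+\gamma)$. Using $\tau^2+\gamma^2=1$, we find for $j\ne0$ that
\begin{equation}\label{eq:ratio}
|\hat z_j|^2=2(1-\gamma)(1-\operatorname{Re}\hat F_j),\qquad|\hat u_j|^2=2(1+\gamma)(1-\operatorname{Re}\hat F_j)>0.
\end{equation}
For small $\varepsilon\ge0$ we can therefore define $S$ as the circulant matrix that annihilates constants and multiplies the $j$-th Fourier coefficient by $\hat z_j/\hat u_j$ for $j\ne0$. It is real, because the factors for $j$ and $m-j$ are conjugate. Its norm is $\max_{j\ne0}|\hat z_j/\hat u_j|$. This is continuous in $\varepsilon$, and it equals $s_m$ at $\varepsilon=0$ by \eqref{eq:ratio}.

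With $\bb=m^{-1}\hat z_0\one$ we have $z=\bb+Su$. Let $\bz^k=(z_{i+k})_{i\in\Z_m}$, $\bu^k=(u_{i+k})_{i\in\Z_m}$ and $\Sigma_k=\operatorname{diag}(\sigma_{i+k})_{i\in\Z_m}$. Since $S$ commutes with shifts,
\[
\bz^{k+1}=\bb+S\bu^{k+1},\qquad\bu^{k+1}=\Sigma_k\bz^{k+1},\qquad\Sigma_k\bz^k=|\bz^k|.
\]
The $m$ vectors $\bz^k$ are distinct, as each has its only nonpositive entry in a different position. Taking $\varepsilon=0$ gives (i), and taking a small $\varepsilon>0$ gives (ii).

For (iii), start from the data of (ii) and put
\[
\widetilde S=\frac12\begin{pmatrix}S+S^\T&S-S^\T\\S^\T-S&-S-S^\T\end{pmatrix},\qquad
\widetilde\bb=\begin{pmatrix}\bb\\-\bb\end{pmatrix},\qquad
\widetilde\bz^k=\begin{pmatrix}\bz^k\\-\bz^k\end{pmatrix}.
\]
The matrix $\widetilde S$ is symmetric. It maps $(\bv,\bv)$ to $(S\bv,-S\bv)$ and $(\bv,-\bv)$ to $(S^\T\bv,S^\T\bv)$. The vectors of these two types form complementary orthogonal subspaces, so $\norm{\widetilde S}_2=\norm S_2$. The sign matrix of $\widetilde\bz^k$ is $\widetilde\Sigma_k=\operatorname{diag}(\Sigma_k,-\Sigma_k)$, and $\widetilde\Sigma_k\widetilde\bz^{k+1}=(\bu^{k+1},\bu^{k+1})$. Hence $\widetilde\bz^{k+1}=\widetilde\bb+\widetilde S\widetilde\Sigma_k\widetilde\bz^{k+1}$, and the $\widetilde\bz^k$ form a strict cycle.
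\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We may assume $s<1$. Choose $m\ge3$ with $s_m<s$ and take the example of Proposition~\ref{prop:sharp}(iii). The vectors $(\Id-S\Sigma_k)^{-1}\bb$ depend continuously on $S$, so they keep their signs when a small multiple of $\Id$ is added to $S$. Thus $S$ can be made invertible without destroying the cycle.
\end{proof}

For $m=3$ and $\varepsilon=0$ the construction gives
\[
S=\frac13\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\qquad\bb=\frac13\one,\qquad\norm S_2=s_3=\frac1{\sqrt3},
\]
and the cycle consists of the shifts of $(\frac12,\frac12,0)^\T$. The inequality $s_m<1/2$ is equivalent to $\tau_m<4/5$. Since $\tau_6\approx0.8038$ and $\tau_7\approx0.7989$, the shortest cycles with $\norm S_2<1/2$ have length seven.

\begin{remark}
By Theorem~\ref{thm:main}, $s_*$ is the optimal replacement for $1/3$ in the criterion of \cite{GBRS}, which allows any $p$. For a fixed $p$ the optimal constant lies in $[s_*,1/2]$. It equals $1/2$ for $p=1$ and $p=\infty$ by the results of \cite{GBRS} recalled above, since then $\rho(|S|)\le\norm S_p$. We do not determine it for $p\notin\{1,2,\infty\}$.
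\end{remark}

\subsection{The threshold for complementarity problems}

The Cayley transform turns \eqref{eq:lcp} into \eqref{eq:ave} and the active set method into \eqref{eq:newton}. The precise statement is Lemma~\ref{lem:cayley}. Replacing $(M,\bq)$ by a positive multiple only rescales $\by$. It does not affect \eqref{eq:update}, because every iterate satisfies $x_iy_i=0$.

\begin{proof}[Proof of Theorem~\ref{thm:lcp}]
Let $\tau=\pi/4$ and $\gamma=\sqrt{1-\tau^2}$. After multiplying $(M,\bq)$ by $t/\gamma$ we have $\norm{\Id-\gamma M}_2\le\tau$. By Lemma~\ref{lem:cayley}, the vectors $\bz^k=\bx^k-\by^k$ are well defined and satisfy \eqref{eq:newton} with $\norm S_2\le s_*$. Theorem~\ref{thm:main}(a) gives $\bz^k=\bz^*$ for all large $k$. Then $\bx^{k+1}+\by^{k+1}=\Sigma_k\bz^*=|\bz^*|$, so $\bx^{k+1}$ and $\by^{k+1}$ are nonnegative and solve \eqref{eq:lcp}.

If $M$ is symmetric with extreme eigenvalues $0<\lambda_1\le\lambda_N$, then $t=2/(\lambda_1+\lambda_N)$ gives
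\begin{equation}\label{eq:kappa}
\norm{\Id-tM}_2=\frac{\kappa(M)-1}{\kappa(M)+1}.
\end{equation}
This is at most $\pi/4$ exactly when $\kappa(M)\le(4+\pi)/(4-\pi)$.

For optimality, let $s_*<s<1$ and take $S$ and $\bb$ from Theorem~\ref{thm:main}(b). Put $M=(\Id+S)^{-1}(\Id-S)$ and $\bq=-\frac12(\Id+M)\bb$. The transform of Lemma~\ref{lem:cayley}(a) returns $S$ and $\bb$. Hence the active set method, started from the set of positive coordinates of a vertex of the strict cycle, follows that cycle forever. The matrix $M$ is symmetric with spectrum in $[\frac{1-s}{1+s},\frac{1+s}{1-s}]$, so $\kappa(M)\le(\frac{1+s}{1-s})^2$. Since $2s_*/(1+s_*^2)=\pi/4$, this bound tends to $(4+\pi)/(4-\pi)$ as $s\downarrow s_*$. In view of \eqref{eq:kappa}, both constants are optimal.
\end{proof}

\begin{remark}
Under diagonal dominance no bound on the condition number is needed, and the linear potential of \cite[Theorem~2.3]{BKLM} applies unchanged. Suppose that $w_jM_{jj}>\sum_{i\ne j}w_i|M_{ij}|$ for some $\mathbf w>\mathbf0$ and all $j$. Let $\bh=\bx'-\bx$ be the difference of two consecutive iterates. By \eqref{eq:update}, $(M\bh)_i=-y_i\ge0$ for $i\in J$, and $h_i=-x_i\ge0$ for $i\notin J$. According to \cite[Lemma~2.1]{BKLM}, either inequality implies $(M\bh)_i\ge M_{ii}|h_i|-\sum_{j\ne i}|M_{ij}||h_j|$. Hence $\mathbf w^\T\by$ increases strictly unless $\bh=\mathbf0$, and there is no cycle. We mention this only for comparison. Related linear merit functions appear in \cite{HIK,CX}.
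\end{remark}

\section{Quantitative convergence below the threshold}\label{sec:rate}

The absence of cycles gives no useful bound on the number of steps, and in infinite dimensions it does not imply convergence. We obtain both from \eqref{eq:scalar} by closing a finite piece of a trajectory into a polygon, at the cost of an error at one vertex.

Let $X=L^2(\Omega)$ over a finite measure space, with norm $\norm\cdot$. This includes Euclidean $\R^N$. Let $S$ be a bounded linear operator on $X$, let $\bb\in X$, and let $\varphi\colon\R\to\R$ be convex and $1$-Lipschitz. Newton's method for $\bz=\bb+S\varphi(\bz)$ reads
\begin{equation}\label{eq:general}
\bz^{k+1}=\bb+S\bigl(\varphi(\bz^k)+\boldsymbol\sigma^k(\bz^{k+1}-\bz^k)\bigr),\qquad\boldsymbol\sigma^k\in\partial\varphi(\bz^k).
\end{equation}
Here $\varphi$, the product and the inclusion are understood pointwise, and $\boldsymbol\sigma^k$ is measurable. For $\norm S<1$ the steps are well defined and the equation has a unique solution $\bz^*$.

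\begin{theorem}\label{thm:rate}
Assume that $\norm S\le(1-\delta)s_*$ with $0<\delta\le1$. Then every sequence \eqref{eq:general} satisfies
\begin{equation}\label{eq:rate}
\norm{\bz^k-\bz^*}\le\frac6\delta\Bigl(1-\frac{\delta^2}{36}\Bigr)^{k/2}\norm{\bz^0-\bz^*}\qquad\text{for all }k\ge0.
\end{equation}
\end{theorem}

\begin{proof}
We first check that the sequence is bounded. As $t\to\infty$, the quotient $\varphi(t)/t$ and the subgradients of $\varphi$ at $t$ have the same limit, and likewise as $t\to-\infty$. So there is a constant $C$ with $|\varphi(t)-\sigma t|\le C+|t|/2$ for all $t$ and all $\sigma\in\partial\varphi(t)$. Since $\norm S<1/2$, \eqref{eq:general} gives $\norm{\bz^{k+1}}\le C'+\frac12\norm{\bz^k}$ with $C'$ independent of $k$, and boundedness follows.

Put $\bh^k=\bz^k-\bz^*$ and fix $m\ge2$. For $0\le k<m$ define
\[
\bv^k=\varphi(\bz^{k-1})+\boldsymbol\sigma^{k-1}(\bz^k-\bz^{k-1})-\varphi(\bz^*),
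\]
where the index $-1$ is read as $m-1$. Pointwise on $\Omega$,
\begin{equation}\label{eq:v}
|\bv^k|\le|\bh^{k-1}|+|\bh^k-\bh^{k-1}|.
\end{equation}
By \eqref{eq:general}, $\bh^k=S\bv^k$ for $1\le k<m$. The error at the remaining vertex is $\bd=\bh^0-S\bv^0$, and \eqref{eq:v} gives
\begin{equation}\label{eq:d}
\norm\bd\le\tfrac32\norm{\bh^0}+\norm{\bh^{m-1}}.
\end{equation}

Regard $H=(\bh^k)_{k<m}$ and $V=(\bv^k)_{k<m}$ as elements of the Hilbert space $X^m$. There $S$ acts on each component and $m\times m$ matrices act on the index $k$. These actions commute, and
\begin{equation}\label{eq:H}
H=SV+(\bd,\mathbf0,\dots,\mathbf0).
\end{equation}
We apply Corollary~\ref{cor:convex} at almost every point of $\Omega$, square, and integrate. Since $\nL\cdot$ ignores constants, this gives $s_*\norm{\Lambda^{1/2}V}\le\norm{\Lambda^{1/2}H}$. Now apply $\Lambda^{1/2}$ to \eqref{eq:H}. As $\Lambda_{00}=1/\tau_m<2$, we obtain
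\[
\norm{\Lambda^{1/2}H}\le(1-\delta)\norm{\Lambda^{1/2}H}+\sqrt2\,\norm\bd.
\]
Because $D^\T D=\Lambda^2\preceq2\Lambda$, it follows that $\norm{DH}\le\sqrt2\,\norm{\Lambda^{1/2}H}\le2\norm\bd/\delta$. From \eqref{eq:H} and \eqref{eq:v} we also have $\norm H\le\frac12(\norm H+\norm{DH})+\norm\bd$. Therefore $\norm H\le4\norm\bd/\delta$, and \eqref{eq:d} yields
\begin{equation}\label{eq:sum}
\Bigl(\sum_{k=0}^{m-1}\norm{\bh^k}^2\Bigr)^{1/2}\le\frac{6\norm{\bh^0}+4\norm{\bh^{m-1}}}\delta.
\end{equation}

The right-hand side is bounded in $m$. Hence the series $\sum_k\norm{\bh^k}^2$ converges, and $\bh^{m-1}\to\mathbf0$. Put $R_j=\sum_{k\ge j}\norm{\bh^k}^2$. Letting $m\to\infty$ in \eqref{eq:sum}, for the sequence started at $\bz^j$, we get
\[
R_j\le36\delta^{-2}\norm{\bh^j}^2=36\delta^{-2}(R_j-R_{j+1}).
\]
Thus $R_{j+1}\le(1-\delta^2/36)R_j$. Together with $\norm{\bh^k}^2\le R_k$ and $R_0\le36\delta^{-2}\norm{\bh^0}^2$, this proves \eqref{eq:rate}.
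\end{proof}

\begin{remark}
Convexity is what allows the constant to exceed $1/3$. For $N=1$, $b=0$, $S=s\in(1/3,1)$ and the $1$-Lipschitz function $\varphi(t)=t-|t+1|+|t-1|$, Newton's method alternates between the points $\pm2s/(1-s)$.
\end{remark}

For \eqref{eq:ave} the rate leads to a bound on the number of steps that does not involve $\bb$. We count by means of partial sums of the sorted entries of the solution. Chen and Xia \cite{CX} used such a count for single-flip methods, under bounds on $\norm S_1$ and $\norm S_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Put $\delta=1-s/s_*$ and $L=1+\lceil36\delta^{-2}\log(288\delta^{-2})\rceil$. We show that $\bz^{NL+1}=\bz^*$. Let
\[
W_k=\{i:(\Sigma_k\bz^*)_i\ne|z_i^*|\}\qquad\text{and}\qquad\omega_k=\sum_{i\in W_k}(z_i^*)^2.
\]
For $i\in W_k$ we have $z_i^kz_i^*\le0$, so $\omega_k\le\norm{\bz^k-\bz^*}_2^2$. On the other hand,
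\[
(\Id-S\Sigma_k)(\bz^{k+1}-\bz^*)=S(\Sigma_k\bz^*-|\bz^*|),
\]
and $\norm S_2<1/2$ gives $\norm{\bz^{k+1}-\bz^*}_2^2\le4\omega_k$. In particular, if $\omega_k=0$, then all iterates from $\bz^{k+1}$ on equal $\bz^*$. Theorem~\ref{thm:rate}, applied from $\bz^{k+1}$, gives
\begin{equation}\label{eq:half}
\omega_{k+L}\le144\delta^{-2}(1-\delta^2/36)^{L-1}\omega_k\le\omega_k/2.
\end{equation}

Arrange the numbers $(z_i^*)^2$ as $a_1\le\dots\le a_N$, and put $t_0=0$ and $t_n=a_1+\dots+a_n$. Each positive $\omega_k$ lies in one of the $N$ intervals $(t_{n-1},t_n]$. If it lies in $(t_{n-1},t_n]$, it must contain a summand $a_i$ with $i\ge n$, so $2\omega_k>t_{n-1}+a_n=t_n$. By \eqref{eq:half}, each interval therefore contains at most one of the $N+1$ numbers $\omega_0,\omega_L,\dots,\omega_{NL}$. Hence one of these numbers is zero.
\end{proof}

The linear order cannot be improved for any $s>0$. Take $(S\bz)_1=0$, $(S\bz)_i=sz_{i-1}$ for $i\ge2$, $\bb=(1,0,\dots,0)^\T$ and $\bz^0=-\one$. Then $z_i^*=s^{i-1}>0$. By induction, for $k<N$ the first $k$ coordinates of $\bz^k$ are positive and the next one is negative. So $N$ steps are needed.

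Finally, we consider the control problems for which the active set method was developed in \cite{BIK}. Let $G$ be a bounded linear operator from $X$ to a Hilbert space, let $\mathbf g$ belong to that space, and let $\alpha>0$.

\begin{corollary}\label{cor:control}
If $\norm G^2<\frac{2\pi}{4-\pi}\,\alpha$, then the primal-dual active set method for
\[
\min\bigl\{\tfrac12\norm{G\bx-\mathbf g}^2+\tfrac\alpha2\norm\bx^2:\ \bx\in X,\ \bx\ge\mathbf0\bigr\}
\]
converges R-linearly in $X$ from every measurable initial set, at a rate that depends only on $\norm G^2/\alpha$. The constant $2\pi/(4-\pi)\approx7.32$ is optimal.
\end{corollary}

\begin{proof}
The optimality system is \eqref{eq:lcp} with $M=G^*G+\alpha\Id$ and $\bq=-G^*\mathbf g$. For $t=2/(2\alpha+\norm G^2)$ we have
\[
\norm{\Id-tM}\le\frac{\norm G^2}{2\alpha+\norm G^2}<\frac\pi4.
\]
After rescaling, Lemma~\ref{lem:cayley} and Theorem~\ref{thm:rate} apply to $\bz^k=\bx^k-\by^k$, with $\delta$ depending only on $\norm G^2/\alpha$. The minimizer is $\bx^*=\frac12(\bz^*+|\bz^*|)$, and $\bx^k=\frac12(\bz^k+\Sigma_{k-1}\bz^k)$. Hence \eqref{eq:v} gives $\norm{\bx^k-\bx^*}\le\norm{\bz^k-\bz^*}+\norm{\bz^{k-1}-\bz^*}$.

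Conversely, every problem \eqref{eq:lcp} with a symmetric positive definite matrix arises in this way. One takes $\alpha$ slightly below the least eigenvalue of $M$, $G=(M-\alpha\Id)^{1/2}$ and $\mathbf g=-G^{-1}\bq$. Then $\norm G^2/\alpha$ is arbitrarily close to $\kappa(M)-1$, so optimality follows from Theorem~\ref{thm:lcp}.
\end{proof}

\appendix

\section{The matrix \texorpdfstring{$\Lambda$}{Lambda} and the Cayley transform}\label{sec:app}

Both lemmas below are standard, and their proofs are given to keep the paper self-contained. For an odd integer $r$, summing a geometric series gives
\begin{equation}\label{eq:geom}
\sum_{j=0}^{m-1}e^{\ii\pi jr/m}=\frac2{1-e^{\ii\pi r/m}}=1+\ii\cot\frac{\pi r}{2m}.
\end{equation}

\begin{lemma}\label{lem:entries}
If $k-l\equiv d\pmod m$ with $0\le d<m$, then
\[
\Lambda_{kl}=\frac1m\Bigl(\cot\frac{(2d+1)\pi}{2m}-\cot\frac{(2d-1)\pi}{2m}\Bigr).
\]
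In particular, \eqref{eq:entries} holds.
\end{lemma}

\begin{proof}
The matrix $\Lambda$ is a real circulant with eigenvalues $\mu_j$, so
\[
\Lambda_{kl}=\frac1m\sum_{j=0}^{m-1}2\sin\frac{\pi j}m\cos\frac{2\pi jd}m
=\frac1m\sum_{j=0}^{m-1}\Bigl(\sin\frac{\pi j(2d+1)}m-\sin\frac{\pi j(2d-1)}m\Bigr).
\]
The formula follows from the imaginary part of \eqref{eq:geom}. For $d=0$ it gives $\frac2m\cot\frac\pi{2m}=1/\tau_m$. For $1\le d<m$ both angles lie in $(0,\pi)$, where the cotangent is strictly decreasing.
\end{proof}

In the next lemma $X$ is as in Section~\ref{sec:rate}. Index sets are then measurable subsets of $\Omega$, and diagonal matrices are multiplication operators.

\begin{lemma}\label{lem:cayley}
Let $M$ be a bounded linear operator on $X$ and let $\bq\in X$.
\begin{enumerate}[label={\bf(\alph*)}]
\item Assume that $\Id+M$ is invertible, and put $S=(\Id+M)^{-1}(\Id-M)$ and $\bb=-2(\Id+M)^{-1}\bq$. Associate with an index set $I$ the diagonal operator $\Sigma$ equal to $1$ on $I$ and to $-1$ elsewhere. Then the substitution $\bz=\bx-\by$, $\Sigma\bz=\bx+\by$ identifies the active set method with the iteration \eqref{eq:newton} with signs in $\{-1,1\}$.
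\item Let $0\le\tau<1$ and $\gamma=\sqrt{1-\tau^2}$. If $\norm{\Id-\gamma M}\le\tau$, then $\Id+M$ is invertible and $\norm S\le\tau/(1+\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\bz=\bx-\by$ and $\bu=\bx+\by$. The equation $\by=M\bx+\bq$ becomes $(\Id+M)\bz=(\Id-M)\bu-2\bq$, that is, $\bz=\bb+S\bu$. The requirement that $\by$ vanish on $I$ and $\bx$ vanish off $I$ becomes $\bu=\Sigma\bz$. Rule \eqref{eq:update} says that the operator $\Sigma'$ associated with $J$ satisfies $\Sigma'\bz=|\bz|$.

(b) Fix $\bv\in X$ and put $E=\norm\bv^2+\norm{M\bv}^2$. Expanding $\norm{\bv-\gamma M\bv}^2\le\tau^2\norm\bv^2$ gives $2\langle M\bv,\bv\rangle\ge\gamma E$. Hence $\Id+M$ is coercive, and so invertible. Moreover,
\[
\norm{(\Id-M)\bv}^2\le(1-\gamma)E\qquad\text{and}\qquad\norm{(\Id+M)\bv}^2\ge(1+\gamma)E.
\]
Since $S=(\Id-M)(\Id+M)^{-1}$, we conclude that $\norm S^2\le(1-\gamma)/(1+\gamma)=\tau^2/(1+\gamma)^2$.
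\end{proof}

\end{document}
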